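# Sharp spectral stability of Weyl operators from one Gaussian average and the Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornean and Purice proved that replacing a real Weyl symbol $a(x,\xi)\in S^0_{0,0}$ by $a(x+F(\delta x),\xi)$ moves the spectrum by $O(\sqrt{|\delta|})$ and the spectral edges by $O(|\delta|)$, and that the first bound is sharp. We derive all their upper bounds from one averaging lemma and a one-line operator inequality. We prove sharpness by elementary algebra. The same proof gives Lipschitz spectral edges for the symbols $a(x+\delta F(x),\xi)$, for which only Hölder bounds were known.

## 1. Results

A family of smooth functions is called *bounded* if each partial derivative, including that of order zero, is bounded uniformly over the family. A smooth map, or a family of smooth maps, is *admissible* if its first derivatives form a bounded family. Admissible maps may grow linearly.

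Let $a$ be a real symbol in $S^0_{0,0}(\mathbb R^d\times\mathbb R^d)$, meaning that $a$ and all its derivatives are bounded. Let $F:\mathbb R^d\to\mathbb R^d$ be admissible. For $|\delta|\le1$ consider either of the following families of bounded self-adjoint operators on $L^2(\mathbb R^d)$:
$$
\text{(I)}\quad K_\delta=\operatorname{Op}^w\big(a(x+F(\delta x),\xi)\big),\qquad
\text{(II)}\quad K_\delta=\operatorname{Op}^w\big(a(x+\delta F(x),\xi)\big).
$$
Put $E_+(\delta)=\max\sigma(K_\delta)$ and $E_-(\delta)=\min\sigma(K_\delta)$. A *gap* is a bounded component of $\mathbb R\setminus\sigma(K_\delta)$, and $d_H$ is the Hausdorff distance.

**Theorem 1.** *For either family there is $C>0$ such that the following hold for all $|\delta|\le 1$.*

*(a) $d_H(\sigma(K_\delta),\sigma(K_0))\le C\sqrt{|\delta|}$.*

*(b) $|E_\pm(\delta)-E_\pm(0)|\le C|\delta|$.*

*(c) If $(\lambda_0,\mu_0)$ is a gap of $K_0$ of width $w>2C\sqrt{|\delta|}$, then its midpoint lies in a gap $(\lambda_\delta,\mu_\delta)$ of $K_\delta$, and*
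$$\max\{|\lambda_\delta-\lambda_0|,\ |\mu_\delta-\mu_0|\}\le 4C^2|\delta|/w .$$

**Theorem 2 (sharpness).** *Let $a(x,\xi)=\cos\xi_1+\cos\pi x_1$ and $F(x)=x$. Then $[-1,1]\subset\sigma(K_0)$. Moreover, there is $L>0$ such that, for all small $\delta\ne0$, the spectrum of $K_\delta$ contains no $E$ with*
$$L|\delta|<|E|\le\tfrac12\sqrt{\pi|\delta|}.$$
*Thus gaps of order $\sqrt{|\delta|}$ open near zero, and the order in (a) is optimal in every dimension.*

### Previous results

For family (I), Theorem 1 and the sharpness of (a) are due to Cornean and Purice [CP1, Theorems 1.3 and 1.5, Corollaries 1.4 and 1.6]. They state the estimate in (c) for $|\delta|$ below an unspecified threshold. For $F(x)=x$, Lipschitz continuity of the edges had been proved by Gröchenig, Romero and Speckbacher [GRS], who allow rougher symbols.

The proof in [CP1] consists of four separate arguments.

- Part (a) uses a truncation of the kernels, a lattice partition of unity, an almost-orthogonality lemma, a coefficient-freezing estimate, a commutator estimate and an approximate resolvent.
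- Part (b) uses Gaussian localization of the truncated kernels.
- Part (c) uses a perturbative product estimate, proved with operator-valued matrices and Schur tests.
- Sharpness is quoted from the semiclassical analysis of Harper's operator near half flux by Helffer and Sjöstrand; see [HS] and also [RB].

For family (II), the sequel [CP2] proves (a), again with an approximate resolvent. In place of (b) it obtains $O(|\delta|^{(1+\mu)/(2+\mu)})$, under the extra assumption $|\partial^2F(x)|\le C\langle x\rangle^{-1-\mu}$ with $\mu>0$. Here $\langle x\rangle=(1+|x|^2)^{1/2}$. I know of no other proofs for general $F$.

### What is new

1. Parts (a), (b) and (c) all follow from a single estimate, Lemma 3. There are no truncations, lattices, resolvents, commutator estimates or perturbative product estimates.
2. Sharpness is proved directly, without semiclassical analysis.
3. To my knowledge, (b) and (c) are new for family (II). They raise the exponent of [CP2] to $1$ and remove its decay assumption.

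Several ingredients are borrowed. Gaussian windows appear in [C] and [CP1, §4], and cutoffs that are functions of $F(x)$ appear in [CP2, §3]. Locating spectra through $(K-\lambda)^2$ is the method of Beckus and Bellissard [BB]. Gerhold and Shalit [GS] compare rotation algebras by compressions in both directions. Inequality (5) below is an approximate form of Kadison's argument [K] that a unital order isomorphism preserves squares.

## 2. Standard tools

For an amplitude $c(x,x',\xi)$, define $\operatorname{Op}(c)$ by
$$
\langle\varphi,\operatorname{Op}(c)\psi\rangle=(2\pi)^{-d}\int\Big(\iint e^{i(x-x')\cdot\xi}\,c(x,x',\xi)\,\overline{\varphi(x)}\,\psi(x')\,dx\,dx'\Big)d\xi
\tag{1}
$$
for $\varphi,\psi\in C_c^\infty(\mathbb R^d)$. For all amplitudes used below, integration by parts in $x$ shows that the inner integral decays rapidly in $\xi$. The Weyl operator $\operatorname{Op}^w(p)$ has amplitude $p(\frac{x+x'}2,\xi)$.

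We use two textbook facts. Neither involves a small parameter.

**(T1)** (Calderón–Vaillancourt [CV]; [M, Theorem 2.8.1].) If $c$ ranges over a bounded family of amplitudes, then the operators $\operatorname{Op}(c)$ are uniformly bounded on $L^2$.

**(T2)** (Closure under products; [H, Theorem 18.5.4].) If $p$ ranges over a bounded family of symbols, then so does the Weyl symbol of $\operatorname{Op}^w(p)^2$.

In (T1) it is enough that $\langle x-x'\rangle^{-2}c$ range over a bounded family. Indeed, integration by parts in $\xi$ gives
$$\operatorname{Op}(c)=\operatorname{Op}\big((1-\Delta_\xi)\langle x-x'\rangle^{-2}c\big).\tag{2}$$

By the Leibniz and chain rules, products of bounded families are bounded, a bounded family composed with an admissible one is bounded, and compositions of admissible families are admissible.

We write $O(h)$ for a term of norm at most a constant times $h$. For $\kappa:\mathbb R^d\to\mathbb R^d$ we write $(p\circ\kappa)(x,\xi)=p(\kappa(x),\xi)$.

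## 3. The averaging lemma

**Lemma 3.** *Let $0<h\le1$, let $G:\mathbb R^d\to\mathbb R^d$ be admissible, and put $\kappa=\mathrm{id}+hG$. There is a linear map $\Phi$ on the bounded operators of $L^2(\mathbb R^d)$ with the following properties.*

*(i) $\Phi$ is an order-preserving contraction, $\Phi(1)=1$, and $\Phi(X^2)\ge\Phi(X)^2$ for self-adjoint $X$.*

*(ii) $\Phi(\operatorname{Op}^w(p))=\operatorname{Op}^w(p\circ\kappa)+O(h)$, uniformly for $p$ in a bounded family and $G$ in an admissible family.*

*Proof.* Let $g(y)=(\pi h)^{-d/4}e^{-|y|^2/(2h)}$, so that $g^2$ is the convolution kernel of $e^{h\Delta/4}$. For $y\in\mathbb R^d$, let $g_y$ be multiplication by $g(y-hG(x))$, and let $\tau_y\psi=\psi(\cdot-y)$. Since $\int g^2=1$, the formula $(V\psi)(y)=\tau_yg_y\psi$ defines an isometry
$$V:L^2(\mathbb R^d)\to L^2\big(\mathbb R^d_y;L^2(\mathbb R^d)\big).$$
Put
$$\Phi(X)=V^*(1\otimes X)V=\int g_y\,\tau_y^*X\tau_y\,g_y\,dy ,$$
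with the integral taken weakly. Property (i) follows from $V^*V=1$ and $VV^*\le1$.

For (ii), put
$$u=\frac{x+x'}2,\qquad q=G(x)-G(x'),\qquad m=\frac{G(x)+G(x')}2-G(u).$$
The operator $\tau_y^*\operatorname{Op}^w(p)\tau_y$ has amplitude $p(u+y,\xi)$. The parallelogram identity gives
$$g(y-hG(x))\,g(y-hG(x'))=e^{-h|q|^2/4}\,g\big(y-hG(u)-hm\big)^2 .$$
Multiply these two expressions and integrate in $y$. Fubini's theorem applies because the inner integral in (1) decays rapidly in $(y,\xi)$. We obtain $\Phi(\operatorname{Op}^w(p))=\operatorname{Op}(c_h)$, where for $0\le t\le h$ we set
$$c_t(x,x',\xi)=e^{-t|q|^2/4}\,p_t\big(\kappa(u)+tm,\xi\big),\qquad p_t=e^{t\Delta_x/4}p .$$
At the other endpoint, $\operatorname{Op}(c_0)=\operatorname{Op}^w(p\circ\kappa)$. Differentiating in $t$ gives
$$
\partial_tc_t=e^{-t|q|^2/4}\Big(\tfrac14\Delta_xp_t+m\cdot\nabla_xp_t-\tfrac14|q|^2p_t\Big),
\tag{3}
$$
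with $p_t$ and its derivatives evaluated at $(\kappa(u)+tm,\xi)$.

The $p_t$ are averages of translates of $p$, so they form a bounded family. The maps $\kappa(u)+tm$ and $\sqrt t\,q$ are admissible. Hence the Gaussian factor in (3), and the evaluated $p_t$, $\nabla_xp_t$ and $\Delta_xp_t$, form bounded families. The maps $q$ and $m$ are admissible and vanish at $x=x'$, so $\langle x-x'\rangle^{-1}q$ and $\langle x-x'\rangle^{-1}m$ form bounded families too.

Thus $\langle x-x'\rangle^{-2}\partial_tc_t$ ranges over a bounded family. So does its average over $t\in[0,h]$, which is $\langle x-x'\rangle^{-2}(c_h-c_0)/h$. By (2) and (T1), $\operatorname{Op}(c_h-c_0)=O(h)$. ∎

## 4. Proof of Theorem 1

**Setup.** Assume $\delta\neq0$ and put $h=|\delta|$. In case (I), absorb $F(0)$ into $a$, so that $F(0)=0$, and put $G(x)=F(\delta x)/h$. In case (II), put $G=(\operatorname{sgn}\delta)F$. In both cases the maps $G$ form an admissible family as $\delta$ varies, and with $\kappa=\mathrm{id}+hG$ we have
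$$K_0=\operatorname{Op}^w(a),\qquad K_\delta=\operatorname{Op}^w(a\circ\kappa).$$
By (T1), $M=\sup_{|\delta|\le1}\|K_\delta\|$ is finite.

Let $r_\delta(\lambda)=\operatorname{dist}(\lambda,\sigma(K_\delta))$ for real $\lambda$. Then $r_\delta(\lambda)^2$ is the bottom of the spectrum of $(K_\delta-\lambda)^2$. We first prove (b) and the estimate
$$
|r_\delta(\lambda)^2-r_0(\lambda)^2|\le C^2h\qquad(|\lambda|\le M).
\tag{4}
$$
Both are trivial when $h$ is bounded away from zero, so we may assume $h\|DG\|_\infty\le\frac12$.

Then $\kappa$ is a diffeomorphism, by the contraction principle and the inverse function theorem. Repeated differentiation of $D\kappa^{-1}=(1+hDG)^{-1}\circ\kappa^{-1}$ shows that the maps $\kappa^{-1}$ form an admissible family. Hence
$$\kappa^{-1}=\mathrm{id}+h\widetilde G,\qquad \widetilde G=-G\circ\kappa^{-1},$$
where the maps $\widetilde G$ again form an admissible family. Let $\Phi$ and $\Psi$ be the maps given by Lemma 3 for $\kappa$ and $\kappa^{-1}$ respectively. They satisfy
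$$\Phi(K_0)=K_\delta+O(h),\qquad \Psi(K_\delta)=K_0+O(h).$$

**Proof of (b).** Apply $\Phi$ to $E_-(0)\le K_0\le E_+(0)$, and apply $\Psi$ to $E_-(\delta)\le K_\delta\le E_+(\delta)$.

**Proof of (4).** Put $A=K_0-\lambda$ and $B=K_\delta-\lambda$, so that $\Phi(A)=B+O(h)$ and $\Psi(B)=A+O(h)$. By (T2), the symbols of $A^2$ and $B^2$ form a bounded family as $\delta$ and $\lambda\in[-M,M]$ vary. Applying Lemma 3(ii) twice therefore gives
$$\Phi(\Psi(B^2))=B^2+O(h),\qquad \Psi(\Phi(A^2))=A^2+O(h).$$
By Lemma 3(i),
$$
B^2=\Phi\big(\Psi(B^2)\big)+O(h)\ \ge\ \Phi\big(\Psi(B)^2\big)+O(h)=\Phi(A^2)+O(h)\ \ge\ r_0(\lambda)^2+O(h).
\tag{5}
$$
Exchanging $(A,\Phi)$ with $(B,\Psi)$ gives $A^2\ge r_\delta(\lambda)^2+O(h)$. Together these prove (4), which thus holds for all $|\delta|\le1$.

**Proof of (a).** If $\lambda$ lies in one of the two spectra, then by (4) its distance to the other is at most $C\sqrt h$.

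**Proof of (c).** Put $s=C\sqrt h<w/2$. By (a), $\sigma(K_\delta)$ misses $(\lambda_0+s,\mu_0-s)$ and has a point within $s$ of each of $\lambda_0$ and $\mu_0$. So the gap $(\lambda_\delta,\mu_\delta)$ exists, and each edge has moved by at most $s$.

If $s\ge w/4$, then $s\le4s^2/w$ and we are done. Otherwise take $\lambda=\lambda_0+w/4$. Then $r_0(\lambda)=w/4$ and $r_\delta(\lambda)=\lambda-\lambda_\delta$, so (4) gives
$$|\lambda_\delta-\lambda_0|=|r_\delta(\lambda)-r_0(\lambda)|\le \frac{s^2}{r_0(\lambda)}=\frac{4s^2}w .$$
The choice $\lambda=\mu_0-w/4$ treats $\mu_\delta$ in the same way. ∎

## 5. Proof of Theorem 2

The operators act only on the variable $x_1$, so we may take $d=1$. Put $\theta=\pi(1+\delta)$, $D=-i\,d/dx$, and
$$X=\cos D,\qquad X'=\sin D,\qquad Y=\cos\theta x,\qquad Y'=\sin\theta x .$$
Then $K_\delta=X+Y$, and $U=e^{iD}$ is the shift $\psi\mapsto\psi(\cdot+1)$.

**The spectrum at $\delta=0$.** For $0<\rho<1$, the subspace $L^2(\mathbb Z+[\frac12,\frac12+\rho])$ reduces $X$ and $Y$. On this subspace $U$ is a bilateral shift, so $X$ has spectrum $[-1,1]$, while $Y$ has norm at most $\pi\rho$. Letting $\rho\to0$ gives $[-1,1]\subset\sigma(K_0)$.

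**Three algebraic relations.** Now let $h=\pi|\delta|\in(0,1]$, $H=K_\delta$ and $W=e^{i\theta x}$. Write $\{S,T\}=ST+TS$. For $j,k=\pm1$,
$$\{U^j,W^k\}=(1+e^{-ijk\theta})\,U^jW^k=i\pi\delta\,jk\,U^jW^k+O(h^2).$$
So each of $X,X'$ anticommutes with each of $Y,Y'$ up to $O(h)$. Summing over $j$ and $k$ gives $\{X,Y\}=-i\pi\delta X'Y'+O(h^2)$.

Define the self-adjoint contraction
$$R=\frac{\operatorname{sgn}\delta}{2i}(X'Y'-Y'X')=-i(\operatorname{sgn}\delta)X'Y'+O(h).$$
Then $\{X,Y\}=hR+O(h^2)$. We claim that
$$
H^2\ge2hR+O(h^2),\qquad \{H,R\}=O(h),\qquad R^2\ge1-H^2+O(h).
\tag{6}
$$
The first relation follows from $H^2=(X-Y)^2+2\{X,Y\}$. The second follows from $\{H,X'Y'\}=X'\{X,Y'\}+\{Y,X'\}Y'$. For the third, we compute modulo $O(h)$:
$$R^2\equiv X'^2Y'^2=(1-X^2)(1-Y^2)\equiv1-H^2+XY^2X,$$
and $XY^2X\ge0$.

**The gaps.** Suppose that $E\in\sigma(H)$ and $0<|E|\le\frac12\sqrt h$. Choose a unit vector $\psi$ with $\|(H-E)\psi\|\le h$, and put $\varphi=(1+R)\psi$. Below, the $C_j$ are absolute constants.

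The second relation in (6) gives $H\varphi=E(1-R)\psi+O(h)$. Since $\|1-R\|\le2$,
$$\|H\varphi\|^2\le h+C_1h^{3/2}.\tag{7}$$
The same relation gives $\{H,R+R^3\}=O(h)$. Taking the expectation in $\psi$ yields $E\langle\psi,(R+R^3)\psi\rangle=O(h)$. The third relation gives $\langle\psi,R^2\psi\rangle\ge1-C_2h$. Therefore
$$\langle\varphi,R\varphi\rangle=\langle\psi,(R+2R^2+R^3)\psi\rangle\ge2-C_3h/|E| .$$
The first relation in (6) now gives
$$\|H\varphi\|^2\ge4h-C_4h^2/|E|.\tag{8}$$
Comparing (7) with (8), and using $\sqrt h\le h/|E|$, we get $3|E|\le(C_1+C_4)h$. This proves the stated exclusion with $L=\pi(C_1+C_4)/3$.

For small $\delta\neq0$, the point $\frac14\sqrt h\in\sigma(K_0)$ is therefore at distance at least $\frac18\sqrt h$ from $\sigma(K_\delta)$. So the order in Theorem 1(a) is optimal. Conversely, since $[-1,1]\subset\sigma(K_0)$, Theorem 1(a) shows that the excluded intervals lie in gaps of width $O(\sqrt h)$. These gaps thus have width exactly of order $\sqrt{|\delta|}$. ∎
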